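\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Id}{Id}

\title[An optimal Berry--Esseen theorem on $B_{k,n}$]{Quantum cohomology of the Grassmannian: an optimal Berry--Esseen theorem for any number of particles}
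\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each Schubert class in the quantum cohomology of the Grassmannian $G_{k,n}$ defines a Markov kernel for $k$ noncolliding particles on a circle with $n$ sites. Guilhot, Lecouvey and Tarrago proved that, for fixed $k$, a product of about $n^2$ such kernels is at Wasserstein distance $O(\log n/n)$ from a unitary Dyson Brownian motion. We prove a bound with no logarithm and with a universal constant, valid for all $k$ and $n$ and for any number of kernels. Its order is optimal in both $k$ and $n$: when one particle jumps forward at each step, the distance is of order $k^{3/2}/n$. As a consequence, the empirical measure of this walk converges to the free unitary Brownian motion, as $k\to\infty$, if and only if $k=o(n)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about $k$ particles which move on a discrete circle of $n$ sites and are conditioned never to meet. Their configurations form a set $B_{k,n}$, which also indexes the Schubert basis of the small quantum cohomology ring of the Grassmannian $G_{k,n}$. The structure constants of this ring count rational curves in $G_{k,n}$, so they are nonnegative. After a Doob transform, multiplication by a Schubert class is therefore a Markov kernel on $B_{k,n}$. The simplest of these kernels moves one particle forward by one site.

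Guilhot, Lecouvey and Tarrago \cite{GLT} compared a long product of such kernels with the eigenvalues of a Brownian motion on $U(k)$. Their Berry--Esseen theorem bounds the $1$-Wasserstein distance by $C\log n/n$. The constant $C$ depends on $k$ and on the variances of the steps, and it blows up when the number of steps is small compared with $n^2$. They raised two questions. Can the logarithm be removed? And how fast may $k$ grow with $n$ if the empirical measure of the particles is to approach the free unitary Brownian motion? They note that their estimates reach $k=O(\log n)$, and they expected $k=O(n)$. Offret \cite{Of} has since shown that the symmetric nearest neighbour walk has a different limit when $k$ is proportional to $n$.

Our goal is a Berry--Esseen theorem which answers both questions. The error is a Lyapunov ratio divided by $n$, as for sums of real random variables, times an explicit power of $k$ which cannot be lowered. Informally, it says the following (see Theorems \ref{thm:main} and \ref{thm:lower} for the exact statements).

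\medskip
\emph{After any number of steps whose partitions have parts at most $a$, the recentred particles can be coupled with a unitary Dyson Brownian motion with a root mean square error per particle of order $(k+a)/n$. In general no better coupling exists.}
\medskip

The proof in \cite{GLT} bounds the Wasserstein distance by a sum over all characters of $U(k)$, and this sum becomes very large with $k$. We work with couplings on the group instead. The starting point is an exact identity: the convolution on $B_{k,n}$ agrees with the convolution on $U(k)$, up to one extra copy of a fixed small conjugacy class. We then replace the steps by Brownian increments, in groups of geometrically increasing size. A direct estimate would give the same error for each group, and hence a logarithm. To avoid it, we keep half of the walk in reserve and use it as a smoothing measure, whose Fisher information is controlled by induction.

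Section \ref{sec:model} describes the model and states the results. Section \ref{sec:classes} proves the convolution identity. Section \ref{sec:blocks} estimates the moments of a short product of kernels, and Section \ref{sec:transport} contains the transport estimates on $SU(k)$. The Berry--Esseen theorem is proved in Section \ref{sec:BE}. Its optimality and the free limit are proved in Section \ref{sec:lower}.

\section{Presentation of the model and main results}\label{sec:model}

Throughout the paper, $2\le k<n$ and
$$\eps=\frac{2\pi}{n},\qquad d=k^2-1.$$
The letters $c,C$ denote positive \emph{universal} constants, which may change from line to line. The constants implied by $O(\cdot)$ and $\asymp$ are also universal. For $x\in\R^k$ we write $\langle x\rangle=\sum_jx_j$ and $\tilde x=x-\frac{\langle x\rangle}{k}\mathbf 1$, and $\|x\|_p$ is the usual $\ell^p$ norm. We identify $x$ with a diagonal matrix, so that $e^{ix}\in U(k)$.

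\subsection{Configurations and Markov kernels}
Let $B_{k,n}$ be the set of strictly decreasing sequences of length $k$ in $\{0,\ldots,n-1\}$. Its root is $I_0=(k-1,\ldots,0)$. We set $\rho=\tilde I_0$, and $\lambda_I=I-I_0$ is the partition attached to $I$. The continuous configuration space is $\TT_k=(\R/2\pi\mathbb Z)^k/S_k$, with the quotient of the Euclidean distance. Its diameter is $\pi\sqrt k$. For any strictly decreasing $M\in\mathbb Z^k$, set
$$\xi_n(M)=\eps\Big(M-\frac{k-1}{2}\mathbf 1\Big),\qquad g_M=e^{i\xi_n(M)},$$
and let $\chi_M$ be the irreducible character of $U(k)$ with highest weight $M-I_0$. The map $\xi_n$ embeds $B_{k,n}$ in $\TT_k$.

Let $c_{IJ}^L\ge0$ be the structure constants, in the Schubert basis, of the quantum cohomology ring of $G_{k,n}$ at $q=1$ \cite{Be}. We only need the following property, see \cite{Ri} or \cite[Section 4.1]{GLT}:
\begin{equation}\label{eq:QH}
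\chi_I(g_M)\chi_J(g_M)=\sum_{L\in B_{k,n}}c_{IJ}^L\,\chi_L(g_M),\qquad I,J,M\in B_{k,n}.
\end{equation}
The number $h(I)=\chi_I(g_{I_0})$ is positive \cite[Lemma 4.5]{GLT}. By \eqref{eq:QH} with $M=I_0$, the matrices
$$P^J(I,L)=c_{IJ}^L\,\frac{h(L)}{h(I)h(J)},\qquad J\in B_{k,n},$$
are Markov kernels. They commute because the ring is commutative.

Fix $I\in B_{k,n}$ and independent random elements $J^1,\ldots,J^m$ of $B_{k,n}$, called the \emph{steps}. Given the steps, let $Z_0=I$ and draw $Z_r$ from $P^{J^r}(Z_{r-1},\cdot)$. The law of $Z_m$ corresponds to the $h$-probability measure $(*\mathbf m)*\delta_I$ of \cite{GLT}. We study the recentred position
$$\Xi=\xi_n(Z_m)-\frac{\eps}{k}\sum_{r=1}^m\E\langle\lambda_{J^r}\rangle\,\mathbf 1\ \in\TT_k.$$

\subsection{Unitary Dyson Brownian motion}
We give $U(k)$ and $SU(k)$ the bi-invariant metrics induced by the scalar product $\langle X,Y\rangle=\Tr(X^*Y)$ on their Lie algebras. Let $\Delta$ be the Laplacian of $SU(k)$. Let $\mathbf B_t$ be the Brownian motion on $SU(k)$ with generator $\frac12\Delta$, started at the identity, and let $q_t$ be its law. Denote by $\mathsf p:U(k)\to\TT_k$ the map which gives the arguments of the eigenvalues. For $y\in\R$ and $t\ge0$, set
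$$\D_{y,t}=\text{law of }\ \mathsf p\big(e^{iy/\sqrt k}g_I\mathbf B_t\big).$$
The marginals of the unitary Dyson Brownian motion started at $\xi_n(I)$ are obtained by averaging $\D_{y,t}$ over a centred Gaussian $y$.

\subsection{Main probabilistic theorems}
For $J\in B_{k,n}$ and $p\in\{2,4\}$, set
$$K_p(J)=\|\tilde J\|_p^p-\|\rho\|_p^p\ \ge0.$$
Let $y_r=(\langle J^r\rangle-\E\langle J^r\rangle)/\sqrt k$. The two variances of the walk are
$$T=\frac{\eps^2}{d}\sum_r\E K_2(J^r),\qquad V=\eps^2\sum_r\E y_r^2.$$
We assume $T>0$, since otherwise the walk is a rigid rotation. The Lyapunov ratios are
\begin{align*}
L_3&=\frac{\sum_r\E [K_2(J^r)^{3/2}]}{\sum_r\E K_2(J^r)},&
L_3'&=\frac{\sum_r\E|y_r|^3}{\sum_r\E y_r^2},\\
L_4&=\Big(\frac{\sum_r\E K_4(J^r)}{\sum_r\E K_2(J^r)}\Big)^{1/2},&
L_4'&=\Big(\frac{\sum_r\E y_r^4}{\sum_r\E y_r^2}\Big)^{1/2},
\end{align*}
with $L_3'=L_4'=0$ if $V=0$. The approximating law is $\D=\E\,\D_{G,T}$, where $G$ is a centred Gaussian variable of variance $V$. We write $W_p$ for the $p$-Wasserstein distance, and we identify a random variable with its law.

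\begin{theorem}[Berry--Esseen theorem]\label{thm:main}
There is a universal constant $C$ such that, for all $2\le k<n$, all $m\ge1$, every starting point and all independent steps,
\begin{align}
W_1(\Xi,\D)&\le\frac Cn\big(k\,L_3+L_3'\big),\label{eq:main1}\\
W_2(\Xi,\D)&\le\frac Cn\big(\sqrt k\,L_4+L_4'\big).\label{eq:main2}
\end{align}
\end{theorem}

\begin{remark}
In the notation of \cite[Theorem 6.1]{GLT}, $\D$ is the law of $B^{\alpha,\gamma}_{\xi_n(I)}(t_0)$, with $T=2\gamma t_0/k$ and $V=2\alpha t_0/k$. The bound on $W_1$ given there is
$$\frac Mn\Big(c_1(k^8\gamma+k\alpha)\log n+\frac{c_2k^{9/2}}{\sqrt{t_0}}K^{SU(k)}_{\gamma t_0/2}\big(\xi_n(I),\xi_n(I)\big)^{1/2}\Big),$$
where $M$ bounds normalised third moments and $K^{SU(k)}$ is the heat kernel. We have $K_2(J)\le k\langle\lambda_J-J_k\mathbf 1\rangle^2$. Hence, under the same hypotheses, the right-hand side of \eqref{eq:main1} is at most $CM\big(k^3\sqrt\gamma+\sqrt{\alpha/k}\big)/n$.
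\end{remark}

\begin{example}\label{ex:bounded}
Suppose that the steps are deterministic and that all parts of the partitions $\lambda_{J^r}$ are at most $a$. Lemma \ref{lem:moments} below gives $L_4\le C(k+a)$. Therefore $W_2(\Xi,\D)\le C\sqrt k\,(k+a)/n$ for every $m$.
\end{example}

The next result shows that this order is attained. It cannot be improved by changing the time or the centring of the Brownian motion.

\begin{theorem}[Optimality]\label{thm:lower}
There are universal constants $c,C$ with the following property. Let $k\ge3$, $a\ge1$ and $k+a\le n/4$. Suppose that $I=I_0$, that $\lambda_{J^r}=(a,0,\ldots,0)$ for all $r$, and that $\tau:=kT\le c$. Then
$$c\,\tau\,\frac{\sqrt k\,(k+a)}{n}\le W_1(\Xi,\D)\le W_2(\Xi,\D)\le C\,\frac{\sqrt k\,(k+a)}{n}.$$
The lower bound remains true if $\D$ is replaced by any mixture of the laws $\D_{y,t}$.
\end{theorem}

We call the case $a=1$ the \emph{simple walk}. For this walk $\tau=m\eps^2$, $L_3\asymp\sqrt k$ and $L_4\asymp k$. Both bounds of Theorem \ref{thm:main} are then of order $k^{3/2}/n$, and both are attained when $m$ is a small multiple of $n^2$.

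\subsection{A corollary on the free unitary Brownian motion}
Let $\widehat\Xi=\frac1k\sum_j\delta_{e^{i\Xi_j}}$ be the empirical measure of the particles. Let $\mathfrak f_\tau$ be the spectral measure of the free unitary Brownian motion at time $\tau$. By Biane's theorem \cite{Bi}, $\mathfrak f_\tau$ is the limit in probability, as $k\to\infty$, of the empirical spectral measure of the Brownian motion on $U(k)$ at time $\tau/k$. For $g\in U(k)$ we set
$$w_j(g)=\frac1k\Tr(g^j),$$
and we also view $w_j$ as a function on $\TT_k$.

\begin{corollary}\label{cor:free}
Consider a sequence of walks started at $I_0$, with $k\to\infty$ and $kT\to\tau\in(0,\infty)$.
\begin{enumerate}
\item If $L_4=o(n)$ and $V=o(k)$, then $\widehat\Xi\to\mathfrak f_\tau$ weakly in probability.
\item For the simple walk, this convergence holds if and only if $k=o(n)$. If $k/n\to\delta\in(0,1)$, then
\begin{equation}\label{eq:skew}
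\E\,\im\big(w_2\overline{w}_1^{\,2}\big)(\Xi)\longrightarrow-\pi\delta\,\tau e^{-2\tau}\Big(\frac{\sin\pi\delta}{\pi\delta}\Big)^4.
\end{equation}
\end{enumerate}
\end{corollary}

\subsection{Related results and perspectives}
\begin{itemize}
\item For fixed $k$ and identically distributed steps, convergence to the Brownian motion on the group goes back to Defosseux \cite{De}, in the language of fusion rings. The rate $\log n/n$ is due to \cite{GLT}. For fixed $k$ and $V=0$, the local limit theorem of that paper already gives the rate $1/n$ when $m$ is of order $n^2$.
\item When $k$ is proportional to $n$, Ben-Hamou and Tarrago \cite{BT} prove cutoff for a class of these chains, and Offret \cite{Of} finds the hydrodynamic limit of the symmetric nearest neighbour walk. His limiting equation reduces to that of $\mathfrak f_\tau$ as the density tends to zero. He leaves open whether the recentred simple walk has the same limit as the symmetric walk. By \eqref{eq:skew} it does not, because the left-hand side vanishes for any law which is invariant under reflection.
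\item Our convolution identity is a reformulation of the Verlinde formula. The underlying symmetry of characters is used in \cite[Section 7]{De} and \cite[Lemma 4.4]{GLT}. See \cite{CMZ} for related identities between tensor products and sums of coadjoint orbits. Characters of mixed tensors, which we use to bound variances, play a similar role in \cite{Of}.
\item In Euclidean space, fourth moment bounds for $W_2$ are proved in \cite{Rio,Bob,Bon}. Bounding $W_2$ by a Stein kernel is an idea of Ledoux, Nourdin and Peccati \cite{LNP}, see also \cite{CFP}. We construct our kernel from infinitesimal rotations, in the spirit of \cite{CM}. Removing a logarithm by induction is a classical device, see \cite{Bol}. The estimate which closes our induction, Lemma \ref{lem:brezis}, is a known property of gradient flows \cite{AGS}.
\end{itemize}
Two questions are not treated here. The first is a local limit theorem for growing $k$. The second concerns steps whose law is invariant under reflection. Theorem \ref{thm:lower} does not cover them, and for them the dependence on $k$ at macroscopic times may be better.

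\section{Noncolliding particles and products of conjugacy classes}\label{sec:classes}

Until Section \ref{subsec:random}, the steps are deterministic. A measure on the group is called \emph{central} if it is invariant under conjugation. Central measures commute under convolution. The letter $U$ denotes a Haar unitary matrix, independent of everything else.

\subsection{The convolution identity}
Set $x_0=\eps\rho$, and $x_r=\eps\tilde J^r$ for $1\le r\le m$. For $0\le r\le m$, let $\omega_r$ be the law of $Ue^{ix_r}U^{-1}$. Note that
$$g_{I_0}=e^{ix_0},\qquad g_{J^r}=e^{i\eps\langle\lambda_{J^r}\rangle/k}\,e^{ix_r}.$$
For $A\subset\{1,\ldots,m\}$, let $Z$ be the position reached from $I$ by the steps indexed by $A$. Let $\nu_A^I$ be the law of
$$\exp\Big(-\frac{i\eps}{k}\sum_{r\in A}\langle\lambda_{J^r}\rangle\Big)\,Ug_ZU^{-1},$$
and write $\nu_A=\nu_A^{I_0}$. Thus $\nu_\emptyset=\omega_0$ and $\nu_{\{r\}}=\omega_r$.

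\begin{proposition}\label{prop:identity}
Let $\chi$ be an irreducible character of $U(k)$. If $\chi(e^{ix_0})\neq0$, then
\begin{equation}\label{eq:char}
\int\chi\dd\nu_A^I=\chi(g_I)\prod_{r\in A}\frac{\chi(e^{ix_r})}{\chi(e^{ix_0})}.
\end{equation}
Otherwise the integral is zero. The measure $\nu_A$ is carried by $SU(k)$, and for disjoint $A$ and $R$,
\begin{equation}\label{eq:conv}
\nu_{A\cup R}*\omega_0=\nu_A*\nu_R,\qquad \nu_A^I*\omega_0=\nu_\emptyset^I*\nu_A.
\end{equation}
\end{proposition}

\begin{proof}
Write $\chi=\chi_M$ and $a(L,M)=\det(e^{i\eps L_jM_l})_{j,l}$, which is symmetric in $L$ and $M$. Weyl's formula reads
$$\chi_M(g_L)=e^{-i\eps(k-1)\langle M-I_0\rangle/2}\,\frac{a(L,M)}{a(L,I_0)}.$$
If two entries of $M$ are congruent modulo $n$, then $\chi_M(g_L)=0$ for all $L\in B_{k,n}$, and the integral vanishes. Otherwise the Vandermonde determinant $a(I_0,M)$ is nonzero, so $\chi_M(g_{I_0})\ne0$, and
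\begin{equation}\label{eq:symmetry}
\frac{\chi_M(g_L)}{\chi_M(g_{I_0})}=\frac{a(L,M)\,a(I_0,I_0)}{a(L,I_0)\,a(I_0,M)}=\frac{\chi_L(g_M)}{h(L)}.
\end{equation}
In this case $g_M$ is conjugate to $g_{M'}$ for some $M'\in B_{k,n}$. Hence \eqref{eq:QH} and \eqref{eq:symmetry} give
$$\sum_LP^J(I,L)\chi(g_L)=\frac{\chi(g_I)\chi(g_J)}{\chi(g_{I_0})}.$$
We iterate this relation and use the homogeneity of $\chi$ to get \eqref{eq:char}. The choice $\chi=\det$ shows that $\nu_A$ is carried by $SU(k)$. Finally, central measures are determined by the integrals of the characters, and they satisfy $\chi(\Id)\int\chi\dd(\mu*\mu')=\int\chi\dd\mu\int\chi\dd\mu'$. This gives \eqref{eq:conv}.
\end{proof}

\subsection{Moments of one step}

\begin{lemma}\label{lem:moments}
Let $J\in B_{k,n}$, $l=\tilde\lambda_J$ and $K_p=K_p(J)$. Then $K_2\ge\|l\|_2^2$, and $K_2\ge k-1$ unless $l=0$. Moreover,
$$K_4\asymp k^2K_2+\|l\|_4^4,\qquad K_2^2\le CkK_4.$$
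\end{lemma}

\begin{proof}
The vector $l$ is nonincreasing, has sum zero and has integer gaps. We have $K_2=2\rho\cdot l+\|l\|_2^2$, and
$$\sum_{i\le j}\rho_i=\frac{j(k-j)}2,\qquad\sum_{i\le j}\rho_i^3=\frac{j(k-j)}{2}\cdot\frac{k^2+(k-2j)^2-2}{8}.$$
Abel summation gives $2\rho\cdot l=\sum_{j<k}j(k-j)(l_j-l_{j+1})$, which proves the first two claims. It also gives $\sum_i\rho_i^3l_i\asymp k^2\rho\cdot l$. Next,
$$K_4=4\sum_i\rho_i^3l_i+\sum_il_i^2(6\rho_i^2+4\rho_il_i+l_i^2),$$
and the last bracket lies between $l_i^2/3$ and $2k^2+3l_i^2$. This proves the upper bound on $K_4$, and shows that $K_4\ge c(k^2\rho\cdot l+\|l\|_4^4)$. Since $4\rho\cdot l=\sum_{i,j}|l_i-l_j|\ge k\|l\|_1$, we also have
$$k^2\|l\|_2^2\le k^3\|l\|_1+\|l\|_4^4\le4k^2\rho\cdot l+\|l\|_4^4.$$
The lower bound on $K_4$ follows. Finally, $K_2^2\le8\|\rho\|_2^2\|l\|_2^2+2\|l\|_2^4\le k^3K_2+2k\|l\|_4^4$.
\end{proof}

We normalise these moments by setting, for $r\ge1$,
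$$s_r=\frac{\eps^2K_2(J^r)}{d},\qquad\beta_r=\frac{\eps^4K_4(J^r)}{k},\qquad s_0=\frac{\|x_0\|_2^2}{d}=\frac{\eps^2k}{12},\qquad\beta_0=\frac{\|x_0\|_4^4}{k}.$$
Thus $\|x_r\|_2^2=d(s_0+s_r)$ and $\|x_r\|_4^4=k(\beta_0+\beta_r)$. We write $s(A)=\sum_{r\in A}s_r$ and $\beta(A)=\sum_{r\in A}\beta_r$. Lemma \ref{lem:moments} and the value of $\rho$ give
\begin{equation}\label{eq:sbeta}
d\,s_r(s_0+s_r)\le C\beta_r,\qquad\beta_0\asymp d\,s_0^2.
\end{equation}

The partial sums of $\tilde\lambda_{J^r}$ are nonnegative, so $x_r$ majorises $x_0$. Let $\phi:\R\to\mathbb C$ and $\psi:\R\to\R$ satisfy $|\phi''|\le\psi''$. Karamata's inequality, applied to the convex functions $\psi-\operatorname{Re}(e^{i\alpha}\phi)$ for $\alpha\in\R$, gives
\begin{equation}\label{eq:karamata}
\Big|\sum_j\big(\phi(x_{r,j})-\phi(x_{0,j})\big)\Big|\le\sum_j\big(\psi(x_{r,j})-\psi(x_{0,j})\big).
\end{equation}
In particular,
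\begin{equation}\label{eq:wj}
|w_j(e^{ix_r})-w_j(e^{ix_0})|\le\frac{2d\,s_r}{k},\qquad j=1,2.
\end{equation}

\section{Moments of a short sequence of convolutions}\label{sec:blocks}

Each use of \eqref{eq:conv} costs one copy of $\omega_0$, whose variance $s_0$ can be far larger than $s_r$. We will therefore gather small steps into blocks of variance comparable to $s_0$. This section shows that such a block has a logarithm in the Lie algebra of $SU(k)$ with the expected moments.

\begin{proposition}\label{prop:block}
There is a universal $c_0>0$ with the following property. Suppose that $\eps k\le c_0$ and $s(A)\le32s_0$, and set $\bar\beta=\beta_0+\beta(A)$. Then there is a bounded random vector $x\in\R^k$ with $\langle x\rangle=0$ such that $Ue^{ix}U^{-1}$ has law $\nu_A$ and
\begin{equation}\label{eq:block}
\E\|x\|_4^4\le Ck\bar\beta,\qquad\big|\E\|x\|_2^2-d(s_0+s(A))\big|\le Ck\bar\beta.
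\end{equation}
\end{proposition}

The difficulty is the condition $\langle x\rangle=0$, which the principal arguments of the eigenvalues need not satisfy. We handle it through a variance estimate. In this section, expectations are taken under $\nu_A$. We set $u=d\,s(A)/k$, so that $u\le3c_0^2$ and $u^2\le C\beta_0$. For a central function $F$, define
$$\Lambda F=F(e^{ix_0})+\sum_{r\in A}\big(F(e^{ix_r})-F(e^{ix_0})\big).$$

\begin{lemma}\label{lem:traces}
Under the hypotheses of Proposition \ref{prop:block}, $|\E w_j-\Lambda w_j|\le Cu^2$ for $j=1,2$. If $k\ge20$, then also $\E|w_j-\E w_j|^2\le Cu^2/k^2$.
\end{lemma}

\begin{proof}
Let $F$ be a polynomial of degree at most $4$ in $w_1,w_2,\overline w_1,\overline w_2$, with coefficients bounded by $1$, such that $|F(\Id)|\ge1/4$. Define
$$\Pi F=F(e^{ix_0})\prod_{r\in A}\frac{F(e^{ix_r})}{F(e^{ix_0})},\qquad\mathcal RF=\Pi F-\Lambda F.$$
We have $|w_j(e^{ix_0})-1|\le c_0^2$. For $c_0$ small, it follows that $|F(e^{ix_0})|\ge1/8$. By \eqref{eq:wj}, we also get $\sum_{r\in A}|F(e^{ix_r})/F(e^{ix_0})-1|\le Cu\le1$. Expanding the product gives
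\begin{equation}\label{eq:remainder}
|\mathcal RF|\le Cu^2.
\end{equation}
The map $\Lambda$ is linear with $\Lambda1=1$, and $\Pi$ is multiplicative. If $F$ is a multiple of an irreducible character, then $\E F=\Pi F$ by \eqref{eq:char}.

\emph{The means.} The claim for $w_1$ is \eqref{eq:remainder}. For $w_2$, let $f_z=w_1^2+zw_2$ with $|z|\le3/4$. For $z=\pm1/k$, the function $\frac{k^2}{2}f_z$ is the character of the symmetric or the exterior square of $\mathbb C^k$. Let $\delta_z$ denote the divided difference in $z$ between $-1/k$ and $1/k$. Since $w_2=\delta_zf_z$,
$$\E w_2=\delta_z\Pi f_z=\Lambda w_2+\delta_z\mathcal Rf_z.$$
The function $z\mapsto\mathcal Rf_z$ is holomorphic. By \eqref{eq:remainder} and Cauchy's estimate, the last term is $O(u^2)$.

\emph{The variance of $w_1$.} Let $E_\zeta=|w_1|^2-\zeta$ with $|\zeta|\le1/2$. The function $k^2E_{1/k^2}$ is the adjoint character of $SU(k)$, and $\Pi E_0=|\E w_1|^2$. Hence
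$$\E|w_1|^2-|\E w_1|^2=\mathcal RE_{1/k^2}-\mathcal RE_0.$$
This is $O(u^2/k^2)$ by Cauchy's estimate in $\zeta$.

\emph{The variance of $w_2$.} For $|z|,|z'|,|\zeta|\le1/10$, let
$$F_{z,z',\zeta}=(w_1^2+zw_2)(\overline w_1^{\,2}+z'\overline w_2)-\zeta\big(4|w_1|^2+2zz'-2\zeta\big).$$
Then $|F_{z,z',\zeta}(\Id)|\ge1/4$. Let $h_2$ and $e_2$ be the characters of the symmetric and exterior squares. By Pieri's rule, the functions
\begin{equation}\label{eq:mixed}
|h_2|^2-|\Tr|^2,\qquad|e_2|^2-|\Tr|^2,\qquad h_2\overline e_2-|\Tr|^2+1,\qquad e_2\overline h_2-|\Tr|^2+1
\end{equation}
are irreducible characters. They are exactly the functions $\frac{k^4}{4}F_{z,z',1/k^2}$ for $z,z'\in\{\pm1/k\}$. We have $\delta_z\delta_{z'}F_{z,z',\zeta}=|w_2|^2-2\zeta$, and $\delta_z\delta_{z'}\Pi F_{z,z',0}=|\E w_2|^2$ by multiplicativity. Hence
$$\E|w_2|^2-|\E w_2|^2=\delta_z\delta_{z'}\big(\mathcal RF_{z,z',1/k^2}-\mathcal RF_{z,z',0}\big).$$
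For $k\ge20$, Cauchy's estimate in the three variables bounds this by $Cu^2/k^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:block}]
Let $\vartheta\in(-\pi,\pi]^k$ be the arguments of the eigenvalues of a matrix with law $\nu_A$. Then $\langle\vartheta\rangle=2\pi N$ for an integer $N$ with $|N|\le k/2$. Consider
$$\phi_1(t)=6-8\cos t+2\cos2t,\qquad\phi_2(t)=\tfrac43\sin t-\tfrac16\sin2t,\qquad\phi_3(t)=2-2\cos t.$$
Their Taylor polynomials of order three at $0$ are $P_1=0$, $P_2=t$ and $P_3=t^2$, and $|(\phi_a-P_a)''(t)|\le Ct^2$ on $\R$. Set $\Phi_a=\sum_j\phi_a(\vartheta_j)$. Lemma \ref{lem:traces} gives $\E\Phi_a=\Lambda\Phi_a+O(k\beta_0)$. We evaluate $\Lambda\Phi_a$ by applying \eqref{eq:karamata} to $\phi_a-P_a$ and $\psi(t)=Ct^4$. This yields
\begin{equation}\label{eq:Phi}
\E\Phi_1=O(k\bar\beta),\qquad\E\Phi_2=O(k\bar\beta),\qquad\E\Phi_3=d(s_0+s(A))+O(k\bar\beta).
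\end{equation}
Since $\phi_1(t)=16\sin^4(t/2)\ge ct^4$ on $[-\pi,\pi]$, we get $\E\|\vartheta\|_4^4\le Ck\bar\beta$.

We claim that $\E|N|\le Ck\bar\beta$. If $k<20$, this follows from $|N|\le N^4\le C\|\vartheta\|_4^4$. Let $k\ge20$. We have $|2\pi N-\Phi_2|\le C\|\vartheta\|_4^4$. On the event $N\ne0$, every real $v$ satisfies $|v|\le|N|+v^2$. Taking $v=\Phi_2-\E\Phi_2$, we obtain in all cases
$$(2\pi-1)|N|\le C\|\vartheta\|_4^4+|\E\Phi_2|+(\Phi_2-\E\Phi_2)^2.$$
By Lemma \ref{lem:traces}, $\Var\Phi_2\le Cu^2\le C\beta_0$. The claim follows.

Define $x$ by subtracting $2\pi\operatorname{sign}(N)$ from $|N|$ coordinates of $\vartheta$. Then $\langle x\rangle=0$, $e^{ix}=e^{i\vartheta}$ and $\|x\|_4^4\le\|\vartheta\|_4^4+(3\pi)^4|N|$. This gives the first bound in \eqref{eq:block}. The second follows from \eqref{eq:Phi} and $\big|\|x\|_2^2-\Phi_3\big|\le\|x\|_4^4/12$.
\end{proof}

\section{Transport estimates on $SU(k)$}\label{sec:transport}

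\subsection{Heat flow and Fisher information}
Let $(E_a)_{a\le d}$ be an orthonormal basis of the Lie algebra $\mathfrak g$ of $SU(k)$. Then $\sum_a\ad_{E_a}^2=-2k\Id$, the Ricci curvature is $k/2$, and the diameter is at most $2\pi\sqrt k$. For $Y\in\mathfrak g$, let $\LL_Yf(g)=\partial_t|_{t=0}f(ge^{tY})$. We write $\nabla^jf$ for the array $(\LL_{E_{a_1}}\cdots\LL_{E_{a_j}}f)$, with its Euclidean norm, and we view $\nabla f$ as an element of $\mathfrak g$. The semigroup $Q_t=e^{t\Delta/2}$ commutes with each $\LL_Y$. If $\eta$ is a probability measure with a smooth positive density $\varphi$, its Fisher information per dimension is
$$\J(\eta)=\frac1d\int|\nabla\log\varphi|^2\dd\eta.$$
We use the following standard facts, for which we refer to \cite{BGL,Vi}.
\begin{itemize}
\item[(H1)] Convolution by a probability measure increases neither $W_p$ nor $\J$.
\item[(H2)] $\J(q_t)\le1/t$, by integrating the Li--Yau inequality \cite{LY}. Also $\J(\eta*q_t)\le e^{-kt/2}\J(\eta)$.
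\item[(H3)] Under the Haar measure, $\Var f\le\frac2k\int|\nabla f|^2$. Moreover, $\|\nabla Q_tf\|_\infty\le e^{-kt/4}\|\nabla f\|_\infty$ and $t|\nabla Q_tf|^2\le Q_t(f^2)$.
\item[(H4)] (Benamou--Brenier.) Let $(\pi_\theta)_{0\le\theta\le1}$ be a smooth path of probability measures with positive densities. If $|\partial_\theta\int f\dd\pi_\theta|\le v(\theta)\|\nabla f\|_{L^2(\pi_\theta)}$ for all smooth $f$, then $W_2(\pi_0,\pi_1)\le\int_0^1v$.
\end{itemize}
By (H4), the curve $t\mapsto\eta*q_t$ has speed at most $\frac12\sqrt{d\,\J(\eta*q_t)}$. Therefore
\begin{equation}\label{eq:speed}
W_2(\eta*q_s,\eta*q_t)\le\tfrac12|t-s|\sqrt{d\,\J(\eta)},\qquad W_2(q_s,q_t)\le\sqrt d\,\big|\sqrt t-\sqrt s\big|.
\end{equation}
In particular, convolution by $q_t$ moves a measure by at most $\sqrt{d\,t}$ in $W_2$. Likewise, convolution by $\omega_0$ moves it by at most $\|x_0\|_2=\sqrt{d\,s_0}$.

The last inequality of (H3) can be summed over the components of a vector-valued function. Iterating it gives, for $1\le j\le3$,
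\begin{equation}\label{eq:derivatives}
\|\nabla^jQ_tf\|_\infty\le Ct^{-j/2}\|f\|_\infty,\qquad\|\nabla^{j+1}Q_tf\|_\infty\le Ct^{-j/2}e^{-kt/8}\|\nabla f\|_\infty.
\end{equation}
We will combine this with the bound $|\Delta^jf|\le d^{j/2}|\nabla^{2j}f|$.

A measure which is close to $q_s$ has a small Fisher information after a short smoothing. This is a case of the regularising estimate for gradient flows \cite[Theorem 4.3.2]{AGS}, and we recall its short proof.

\begin{lemma}\label{lem:brezis}
For every probability measure $\nu$ on $SU(k)$ and all $s,t>0$,
$$\J(\nu*q_t)\le\frac1s+\frac{4\,W_2(\nu,q_s)^2}{d\,t^2}.$$
\end{lemma}

\begin{proof}
Let $H$ be the entropy relative to the Haar measure. Set $\nu_v=\nu*q_v$ and $e(v)=W_2(\nu_v,q_s)^2$. The curvature is nonnegative, so the evolution variational inequality \cite{DS} gives $e'(v)\le H(q_s)-H(\nu_v)$ for almost every $v$. We have $\partial_vH(\nu_v)=-\frac d2\J(\nu_v)$, and $\J(\nu_v)$ is nonincreasing. Hence $H(\nu_v)\ge H(\nu_t)+\frac d2(t-v)\J(\nu_t)$ for $v\le t$. Integrating over $v$, we get
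$$e(t)-e(0)\le t\big(H(q_s)-H(\nu_t)\big)-\frac{d\,t^2}4\J(\nu_t).$$
By the HWI inequality \cite[Chapter 20]{Vi}, the first term on the right is at most
$$t\sqrt{e(t)\,d\,\J(q_s)}\le e(t)+\frac{d\,t^2}{4}\J(q_s).$$
We conclude with $\J(q_s)\le1/s$.
\end{proof}

\subsection{Products of conjugacy classes}
We need two comparisons between conjugacy classes and the heat kernel. The first treats many classes at once, and any central measure may serve to smooth them.

\begin{proposition}\label{prop:stein}
Let $x^1,\ldots,x^N$ be bounded random vectors in $\R^k$, each with sum zero, and let $\mu_j$ be the law of $Ue^{ix^j}U^{-1}$. Set
$$\sigma=\frac1d\sum_j\E\|x^j\|_2^2,\qquad\beta=\frac1k\sum_j\E\|x^j\|_4^4.$$
For every central probability measure $\eta$ with a smooth positive density,
$$W_2(\eta*\mu_1*\dots*\mu_N,\ \eta*q_\sigma)^2\le(2\beta+\beta^2)\,\J(\eta).$$
\end{proposition}

The second only involves third moments. It will be used for the large steps in the proof of \eqref{eq:main1}.

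\begin{proposition}\label{prop:third}
Let $x\in\R^k$ satisfy $\langle x\rangle=0$ and $\|x\|_\infty\le2\pi$. Let $\omega$ be the law of $Ue^{ix}U^{-1}$, and let $\sigma=\|x\|_2^2/d$. For all $t>0$,
$$W_1(\omega*q_t,q_{t+\sigma})\le\frac{C\|x\|_2^3}{k\,t}.$$
\end{proposition}

Both rest on an integration by parts. For a linear map $\Gamma$ of $\mathfrak g$, let $\|\Gamma\|$ be its Hilbert--Schmidt norm and let $D_\Gamma=\sum_a\LL_{\Gamma E_a}\LL_{E_a}$. This operator does not depend on the basis, and $D_{\Id}=\Delta$.

\begin{lemma}\label{lem:kernel}
Let $x\in\R^k$ be a bounded random vector with sum zero, let $X=iUxU^{-1}$ and let $\theta\in[0,1]$. Set $\Gamma=\frac1{2k}(e^{-\theta\ad_X}-\Id)\ad_X$. Then, for every smooth $f$,
$$\E\,\LL_Xf(e^{\theta X})=\E\,D_\Gamma f(e^{\theta X}).$$
Moreover $\|\Gamma\|^2\le\frac2k\|x\|_4^4$, and $\E\Gamma=\gamma\Id$ for a real number $\gamma$ with $\big|d\,\gamma-\theta\,\E\|x\|_2^2\big|\le\frac23\E\|x\|_4^4$.
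\end{lemma}

\begin{proof}
The expectation of $\LL_{[E_a,X]}f(e^{\theta X})$ does not change when $X$ is replaced by $\Ad_{e^{tE_a}}X$. Under this replacement, $e^{\theta X}$ moves at $t=0$ in the left-invariant direction
\begin{equation}\label{eq:direction}
Y_a=(e^{-\theta\ad_X}-\Id)E_a.
\end{equation}
Differentiating at $t=0$, we obtain
$$\E\,\LL_{[E_a,[E_a,X]]}f(e^{\theta X})+\E\,\LL_{Y_a}\LL_{[E_a,X]}f(e^{\theta X})=0.$$
We sum over $a$. The first terms give $-2k\,\E\LL_Xf(e^{\theta X})$. Since $\ad_X$ is antisymmetric, the second terms give $2k\,\E D_\Gamma f(e^{\theta X})$. This is the required identity.

The operator $\ad_X$ is normal. Apart from zeros, its eigenvalues are the numbers $i(x_j-x_l)$. As $\langle x\rangle=0$,
$$\sum_{j,l}(x_j-x_l)^2=2k\|x\|_2^2,\qquad\sum_{j,l}(x_j-x_l)^4=2k\|x\|_4^4+6\|x\|_2^4\le8k\|x\|_4^4.$$
The bound on $\|\Gamma\|$ follows from $|e^{it}-1|\le|t|$. The adjoint representation is absolutely irreducible and commutes with $\E\Gamma$, so $\E\Gamma$ is scalar. Finally, $\Tr\Gamma=\frac1{2k}\sum_{j,l}(x_j-x_l)\sin(\theta(x_j-x_l))$, and we use $|\sin t-t|\le|t|^3/6$.
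\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stein}]
Take independent variables $Z,X_1,\ldots,X_N,\mathbf B$, where $Z$ has law $\eta$ and $X_j$ has the law of $iUx^jU^{-1}$. For $\theta\in[0,1]$ and $0\le j\le N$, set
$$R_j=e^{\theta X_{j+1}}\cdots e^{\theta X_N}\,\mathbf B_{(1-\theta^2)\sigma}.$$
The law $\pi_\theta$ of $ZR_0$ interpolates between the two measures of the statement. Let $\Gamma_j,\gamma_j$ be given by Lemma \ref{lem:kernel} for $X_j$. We differentiate $\E f(ZR_0)$ in $\theta$, and apply the lemma to each $X_j$ with the other variables fixed. Moving the derivatives to the right end of the product conjugates $\Gamma_j$ by $\Ad_{R_j}$. Hence
$$\partial_\theta\int f\dd\pi_\theta=\E\,D_\Gamma f(ZR_0),\qquad\Gamma=\sum_{j=1}^N\Ad_{R_j}^{-1}\Gamma_j\Ad_{R_j}-\theta\sigma\Id.$$
The matrix $\Ad_{R_j}^{-1}(\Gamma_j-\gamma_j\Id)\Ad_{R_j}$ has mean zero given $X_{j+1},\ldots,X_N$ and $\mathbf B$. These $N$ matrices are thus centred and orthogonal in $L^2$, and
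$$\E\|\Gamma\|^2\le\sum_j\E\|\Gamma_j\|^2+d\Big(\sum_j\gamma_j-\theta\sigma\Big)^2\le2\beta+\frac{4k^2}{9d}\beta^2\le2\beta+\beta^2.$$
Let $\varphi$ be the density of $\eta$ and let $S=\nabla\log\varphi(Z)$. The pair $(\Gamma,R_0)$ is independent of $Z$. Integrating by parts in $Z$ gives
$$\E\,D_\Gamma f(ZR_0)=-\E\big\langle\nabla f(ZR_0),\ \Gamma^{\mathsf T}\Ad_{R_0}^{-1}S\big\rangle.$$
Since $\eta$ is central, the law of $S$ is $\Ad$-invariant, so $\E[SS^{\mathsf T}]=\J(\eta)\Id$. Therefore $\E|\Gamma^{\mathsf T}\Ad_{R_0}^{-1}S|^2=\J(\eta)\,\E\|\Gamma\|^2$. We conclude by the Cauchy--Schwarz inequality and (H4).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:third}]
Let $f$ be smooth and $1$-Lipschitz, and set $f_\theta=Q_{t+(1-\theta^2)\sigma}f$. With the notation of Lemma \ref{lem:kernel},
$$\partial_\theta\,\E f_\theta(e^{\theta X})=\E\,D_{\Gamma-\gamma\Id}f_\theta(e^{\theta X})+(\gamma-\theta\sigma)\,\E\Delta f_\theta(e^{\theta X}).$$
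By \eqref{eq:derivatives}, both $|\nabla^2f_\theta|$ and $|\nabla^3f_\theta|$ are at most $C/t$. The last term is thus at most $C\|x\|_4^4/(kt)\le C\|x\|_2^3/(kt)$ in absolute value.

For the other term, view $\nabla^2f_\theta(e^{\theta X})$ as a function of $U$, which we may take in $SU(k)$. The map $E_a\mapsto Y_a$ of \eqref{eq:direction} has operator norm at most $2\|x\|_\infty$. The Poincar\'e inequality in (H3) then gives
$$\E\big|\nabla^2f_\theta(e^{\theta X})-\E\nabla^2f_\theta(e^{\theta X})\big|^2\le\frac{C\|x\|_\infty^2}{k\,t^2}.$$
Since $\Gamma-\gamma\Id$ is centred, the Cauchy--Schwarz inequality bounds the first term by $C\|x\|_4^2\|x\|_\infty/(kt)\le C\|x\|_2^3/(kt)$. It remains to integrate over $\theta\in[0,1]$.
\end{proof}

\section{Berry--Esseen theorem on $B_{k,n}$}\label{sec:BE}

\subsection{Deterministic steps}
For a set $A$ of steps, write
$$W(A)=W_2(\nu_A,q_{s(A)}),\qquad b(A)=\Big(\frac{\beta(A)}{s(A)}\Big)^{1/2},\qquad\ell(A)=\frac{\sum_{r\in A}K_2(J^r)^{3/2}}{\sum_{r\in A}K_2(J^r)}.$$
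The following statement is the core of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:deterministic}
If $s(A)>0$, then
$$W(A)\le C\,b(A)\qquad\text{and}\qquad W_1(\nu_A,q_{s(A)})\le C\eps k\,\ell(A).$$
\end{theorem}

We first show that a set of steps can be exchanged for a Brownian increment, provided that a Brownian factor of comparable variance is already present.

\begin{lemma}\label{lem:replace}
Let $A$ and $R$ be disjoint, let $\bar\beta=\beta_0+\beta(A)$, and let $t\ge\max(s(A)/4,\,4s_0)$. If $\eps k\le c_0$ and $\bar\beta\le kt$, then for every central probability measure $\eta$ on $SU(k)$,
\begin{equation}\label{eq:replace}
W_2\big(\eta*\nu_{R\cup A}*q_t,\ \eta*\nu_R*q_{t+s(A)}\big)^2\le C\bar\beta\,\J(\eta*q_{t/4}).
\end{equation}
Without these two conditions, we still have
\begin{equation}\label{eq:crude}
W(A)^2\le C\Big(d\,t+\frac{\beta(A)}{t}\Big).
\end{equation}
\end{lemma}

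\begin{proof}
We split $A$ into blocks $A_1,\ldots,A_N$. Each step with $s_r\ge16s_0$ forms a block by itself. The other steps are grouped greedily into blocks with $16s_0\le s(A_j)<32s_0$, and at most one block with $s(A_j)<16s_0$ is left over. Thus $N\le1+s(A)/(16s_0)$. This gives $t':=t-Ns_0\ge t/2$ and, by \eqref{eq:sbeta}, $N\beta_0\le C\bar\beta$.

Each block has a logarithm $x^j$ satisfying \eqref{eq:block}. For a single step it is $x_r$, and otherwise it is given by Proposition \ref{prop:block}. Set $\sigma=\frac1d\sum_j\E\|x^j\|_2^2$. Summing over the blocks, we get
$$\frac1k\sum_j\E\|x^j\|_4^4\le C\bar\beta,\qquad|\sigma-Ns_0-s(A)|\le\frac{Ck\bar\beta}{d}.$$
Consider the following four measures, where the equality comes from $N$ uses of \eqref{eq:conv}:
\begin{align*}
&(\eta*\nu_{R\cup A}*q_{t'})*q_{Ns_0},\\
&(\eta*\nu_{R\cup A}*q_{t'})*\omega_0^{*N}=(\eta*\nu_R*q_{t'})*\nu_{A_1}*\dots*\nu_{A_N},\\
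&(\eta*\nu_R*q_{t'})*q_\sigma,\\
&(\eta*\nu_R*q_{t'})*q_{Ns_0+s(A)}.
\end{align*}
The first and the last are the measures in \eqref{eq:replace}. By (H1) and (H2), both measures in brackets satisfy $\J\le\J_*:=e^{-kt/8}\J(\eta*q_{t/4})$. We apply Proposition \ref{prop:stein} twice and then \eqref{eq:speed}. The squared distance between consecutive lines is at most $C\bar\beta(1+\bar\beta)\J_*$. Since $(1+\bar\beta)e^{-kt/8}\le(1+kt)e^{-kt/8}\le C$, this proves \eqref{eq:replace}.

For \eqref{eq:crude}, note that $\beta_0/t\le Cd\,t$. If $\eps k>c_0$ or $\bar\beta>kt$, then $d\,t+\beta(A)/t\ge ck$, and the bound on the diameter suffices. Otherwise we apply \eqref{eq:replace} with $\eta=\delta_{\Id}$ and $R=\emptyset$. This gives $W(A)\le2\sqrt{d\,t}+\sqrt{d\,s_0}+C(\bar\beta/t)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deterministic}]
Write $S=s(A)$, $b=b(A)$ and $\ell=\ell(A)$.

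\textbf{Bound on $W_2$.} We argue by induction on the cardinality of $A$. Call a step $r\in A$ \emph{light} if $\beta_r\le2b^2s_r$. By Markov's inequality, the light steps have total variance at least $S/2$. By \eqref{eq:sbeta}, there is a universal $C_1\ge1$ such that
$$d\,s_0\le C_1b^2,\qquad d\,s_r\le C_1b^2\quad\text{for every light }r.$$
Let $\kappa\ge4C_1$ be a constant to be fixed later. \emph{The constants $C$ below do not depend on $\kappa$.} Set $t_1=\kappa b^2/d$. Then $s_0$ and all light $s_r$ are at most $t_1/4$, and $\beta_0\le Cb^2t_1$.

We dispose of two easy cases. Let $c_1>0$ be a small universal constant. If $b^2\ge c_1k$, then $W(A)\le Cb$ by the bound on the diameter. If $S\le4t_1$, then \eqref{eq:crude} with $t=t_1$ gives $W(A)\le C\sqrt\kappa\,b$. Assume from now on that $b^2<c_1k$ and $S>4t_1$. Since $d\,s_0\le C_1c_1k$, we have $\eps k\le c_0$ if $c_1$ is small. In every use of \eqref{eq:replace} below we will have $\bar\beta\le Cb^2t$, so the condition $\bar\beta\le kt$ also holds if $c_1$ is small.

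As long as $t_j<S/4$, choose a set $A_j$ of light steps, not used before, with
$$t_j/2\le s(A_j)\le t_j,$$
and set $t_{j+1}=t_j+s(A_j)$. This is possible because the unused light steps have total variance at least $S/4$, and each of them has variance at most $t_j/4$. The construction stops after $p\ge1$ rounds, with $S/4\le t_{p+1}<S/2$. Let $A_{\ge j}=A_j\cup\dots\cup A_p$. The reserve is $R=A\setminus A_{\ge1}$. It is a proper subset of $A$ with $s(R)\ge S/2$, so that $b(R)\le\sqrt2\,b$.

For $1\le j\le p+1$, define
$$\pi_j=\nu_R*\nu_{A_{\ge j}}*q_{t_j}.$$
By \eqref{eq:conv}, $\pi_1=\nu_A*\omega_0*q_{t_1}$, so $W_2(\nu_A,\pi_1)\le2\sqrt\kappa\,b$.

For $j\le p$, we apply \eqref{eq:replace} to the sets $A_j$ and $A_{\ge j+1}$, with $\eta=\nu_R$ and $t=t_j$. Here $\bar\beta\le\beta_0+2b^2s(A_j)\le Cb^2t_j$. By Lemma \ref{lem:brezis},
$$\J(\nu_R*q_{t_j/4})\le\frac2S+\frac{64\,W(R)^2}{d\,t_j^2}.$$
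Hence
$$W_2(\pi_j,\pi_{j+1})\le Cb\Big(\sqrt{\frac{t_j}{S}}+\frac{W(R)}{\sqrt{d\,t_j}}\Big).$$
Since $t_{j+1}\ge\frac32t_j$, both terms are dominated by geometric series. Therefore
$$W_2(\pi_1,\pi_{p+1})\le Cb+\frac{C}{\sqrt\kappa}W(R).$$

Finally, $\pi_{p+1}=\omega_0*\nu_R*q_{t_{p+1}}$ and $t_{p+1}\ge s(R)/4$. We apply \eqref{eq:replace} to the sets $R$ and $\emptyset$, with $\eta=\omega_0$. Here $\bar\beta\le\beta_0+b^2S\le Cb^2t_{p+1}$, and the Fisher information is at most $4/t_{p+1}$. So $\pi_{p+1}$ is within $Cb$ of $\omega_0*\omega_0*q_{S+t_1}$, which is within $2\sqrt\kappa\,b$ of $q_S$. Altogether,
$$W(A)\le C_2\sqrt\kappa\,b+\frac{C_2}{\sqrt\kappa}W(R),$$
with $C_2$ independent of $\kappa$. In the two easy cases the same bound holds without the last term. Fix $\kappa=\max(4C_1,8C_2^2)$ and $C_*=2C_2\sqrt\kappa$. If $W(R)\le C_*b(R)\le\sqrt2\,C_*b$, then $W(A)\le C_*b$. This closes the induction.

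\textbf{Bound on $W_1$.} Write $\mathsf k_r=K_2(J^r)$. Lemma \ref{lem:moments} gives $\ell^2\ge k-1$, and hence $\sqrt{d\,s_0}\le C\eps k\ell$. Let
$$A'=\{r\in A:\ \mathsf k_r\le k^2\ell^2\},\qquad A''=A\setminus A'.$$
By Markov's inequality $s(A'')\le S/k$, so $s(A')\ge S/2$. By Lemma \ref{lem:moments},
$$\sum_{r\in A'}K_4(J^r)\le C\sum_{r\in A'}\big(k^2\mathsf k_r+k\ell\,\mathsf k_r^{3/2}\big)\le Ck\ell^2\sum_{r\in A}\mathsf k_r.$$
Thus $b(A')\le C\eps k\ell$. We have $\nu_A*\omega_0=\nu_{A'}*\nu_{A''}$. By the first part, $\nu_A$ is within $C\eps k\ell$ of $\nu_{A''}*q_{s(A')+s_0}$.

We now remove the steps of $A''$ one at a time. Let $r\in A''$, $R\subset A''\setminus\{r\}$ and $t\ge S/2$. Then $\nu_{R\cup\{r\}}*\omega_0*q_t=\nu_R*\omega_r*q_t$. We apply Proposition \ref{prop:third} to both sides, and use $\|\rho\|_2^2\le k^2\ell^2\le\mathsf k_r$. This gives
$$W_1\big(\nu_{R\cup\{r\}}*q_{t+s_0},\ \nu_R*q_{t+s_r+s_0}\big)\le C\,\frac{\|x_0\|_2^3+\|x_r\|_2^3}{kS}\le\frac{C\eps^3\mathsf k_r^{3/2}}{kS}.$$
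These errors add up to at most $C\eps\ell\,d/k\le C\eps k\ell$. The final measure is $\omega_0*q_{S+s_0}$, which is within $2\sqrt{d\,s_0}$ of $q_S$.
\end{proof}

\subsection{Random steps}\label{subsec:random}
The steps are now random and independent, and $A=\{1,\ldots,m\}$. Set
$$S=s(A),\qquad Y=\eps\sum_ry_r,$$
so that $\E S=T$ and $\Var Y=V$. Given the steps, $\Xi$ will be close to $\D_{Y,S}$. The variables $Y$ and $S$ are dependent, and their variances need not be comparable. The next lemma replaces $S$ by its mean, using third moments only.

\begin{lemma}\label{lem:mixture}
We have $W_1(\E\D_{Y,S},\E\D_{Y,T})\le C\eps(\sqrt k\,L_3+L_3')$.
\end{lemma}

\begin{proof}
Set $b_1=d^{3/4}T^{-1}\sum_r\E s_r^{3/2}\le\eps\sqrt k\,L_3$ and $b_2=\eps L_3'$. The von Bahr--Esseen inequality \cite{vBE} gives
\begin{equation}\label{eq:vBE}
\E|S-T|^{3/2}\le C\sum_r\E s_r^{3/2}.
\end{equation}
Fix an integrable random variable $\zeta$, independent of the steps, whose characteristic function $\psi$ is $C^1$ and vanishes outside $[-1,1]$. Since $W_1(\D_{y,t},\D_{y',t})\le|y-y'|$, we may replace $Y$ by $Y'=Y+4b_2\zeta$ at a cost $Cb_2$.

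Let $f$ be $1$-Lipschitz on $\TT_k$. Set $F(y,t)=\int f\dd\D_{y,t}$ and $H(y)=\partial_tF(y,T)$. The map $\mathsf p$ is $1$-Lipschitz, by the Hoffman--Wielandt inequality applied along a finely subdivided geodesic. Hence $F(y,t)=Q_tf_y(\Id)$, where $f_y$ is $1$-Lipschitz on $SU(k)$ and $\|f_y-f_{y'}\|_\infty\le|y-y'|$. By \eqref{eq:derivatives},
$$|\partial_tF|\le C\sqrt{d/t},\qquad|\partial_t^2F|\le Cd\,t^{-3/2},\qquad|H(y)-H(y')|\le\frac{C\sqrt d}{T}|y-y'|.$$
Treating the cases $S\ge T/2$ and $S<T/2$ separately, we get
$$|F(y,S)-F(y,T)-(S-T)H(y)|\le C\min\Big(\frac{\sqrt d\,|S-T|}{\sqrt T},\frac{d\,(S-T)^2}{T^{3/2}}\Big)\le\frac{Cd^{3/4}|S-T|^{3/2}}{T}.$$
By \eqref{eq:vBE}, the right-hand side has mean at most $Cb_1$. It remains to bound $\E[(S-T)H(Y')]$. This is zero if $V=0$, so we assume $V>0$.

We claim that $Y_r'=Y'-\eps y_r$ has a density $\varphi_r$ with $\|\varphi_r'\|_{L^1}\le CV^{-1/2}$. Let $\phi_j$ be the characteristic function of $\eps y_j$. By symmetrisation,
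$$|\phi_j(t)|^2\le\exp\Big(-t^2\,\E(\eps y_j)^2+\tfrac43|t|^3\,\E|\eps y_j|^3\Big),$$
and each exponent is at least $-1/12$. So for $|t|\le1/(4b_2)$, any product of all but at most two of the $|\phi_j(t)|$ is at most $Ce^{-Vt^2/3}$. Also $|\phi_j'(t)|\le|t|\,\E(\eps y_j)^2$. Up to a constant, the Fourier transform of $\varphi_r'$ is $g(t)=t\,\psi(4b_2t)\prod_{j\ne r}\phi_j(t)$. It satisfies
$$|g(t)|\le C|t|e^{-Vt^2/3},\qquad|g'(t)|\le C(1+Vt^2)e^{-Vt^2/3}.$$
The claim follows from the Carlson--Beurling inequality $\|\varphi_r'\|_{L^1}^2\le C\|g\|_{L^2}\|g'\|_{L^2}$.

Using either the Lipschitz bound on $H$, or the claim and the bound on $\|H\|_\infty$, we obtain for $y\in\R$
$$|\E H(Y_r'+y)-\E H(Y_r')|\le C\sqrt d\,|y|\min\big(T^{-1},(TV)^{-1/2}\big)\le C\sqrt d\,|y|\,T^{-2/3}V^{-1/3}.$$
The variable $Y_r'$ is independent of $J^r$. By H\"older's inequality,
$$\big|\E[(S-T)H(Y')]\big|\le\frac{C\sqrt d}{T^{2/3}V^{1/3}}\sum_r\E\big[|s_r-\E s_r|\,|\eps y_r|\big]\le Cb_1^{2/3}b_2^{1/3}\le C(b_1+b_2).$$
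This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given the steps, $\Xi$ has the law of $\mathsf p(e^{iY/\sqrt k}g)$, where $g$ has law $\nu_A^I$. By \eqref{eq:conv}, $\nu_A^I$ is within $\sqrt{d\,s_0}$ of $\nu_\emptyset^I*\nu_A$. Hence, for $p=1,2$,
\begin{equation}\label{eq:conditional}
W_p(\Xi,\E\D_{Y,S})\le\sqrt{d\,s_0}+\big(\E\,W_p(\nu_A,q_S)^p\big)^{1/p}.
\end{equation}
We also use the one-dimensional Berry--Esseen theorem for transport distances. For a sum of independent centred variables $\xi_r$ of total variance $1$, it bounds the $W_p$ distance to the standard Gaussian law by $C(\sum_r\E|\xi_r|^{p+2})^{1/p}$. This is due to Esseen for $p=1$ and to Rio \cite{Rio} for $p=2$, see also \cite{Bob}. After scaling, it gives
\begin{equation}\label{eq:rio}
W_p(\E\D_{Y,T},\D)\le W_p(Y,G)\le C\eps L_{p+2}'.
\end{equation}

\textbf{Proof of \eqref{eq:main2}.} Let $b^2=\E\beta(A)/T$, so that $b\le\eps\sqrt k\,L_4$. By \eqref{eq:sbeta}, $d\,s_0\le Cb^2$ and $d\Var S\le Cb^2T$. On the event $S\ge T/2$ we use Theorem \ref{thm:deterministic}. On its complement we use \eqref{eq:crude} with $t=T+4s_0$. With Chebyshev's inequality, this gives
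$$\E\,W(A)^2\le Cb^2+Cd\,s_0+Cd\,T\,\PP(S<T/2)\le Cb^2.$$
By \eqref{eq:speed}, $\E\,W_2(q_S,q_T)^2\le d\Var S/T\le Cb^2$. Together with \eqref{eq:conditional}, this yields
\begin{equation}\label{eq:intermediate}
W_2(\Xi,\E\D_{Y,T})\le C\eps\sqrt k\,L_4.
\end{equation}
We conclude by \eqref{eq:rio}.

\textbf{Proof of \eqref{eq:main1}.} We have $W_1(\nu_A,q_S)\le C\eps k(\ell(A)+\sqrt k)$. For $S>0$ this is Theorem \ref{thm:deterministic}. For $S=0$ we set $\ell(A)=0$ and use \eqref{eq:crude} with $t=4s_0$. Let $\bar K=\sum_r\E K_2(J^r)$. On the event $S<T/2$ we have $\ell(A)\le\bar K^{1/2}$. By \eqref{eq:vBE}, this event has probability at most $CL_3\bar K^{-1/2}$. Also $\E[\ell(A)\mathbf 1_{S\ge T/2}]\le2L_3$. Hence $\E\ell(A)\le CL_3$. Since $L_3\ge\sqrt{k-1}$, inequality \eqref{eq:conditional} gives $W_1(\Xi,\E\D_{Y,S})\le C\eps kL_3$. We conclude by Lemma \ref{lem:mixture} and \eqref{eq:rio}.
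\end{proof}

\section{Optimality and the free limit}\label{sec:lower}

In this section $I=I_0$ and $k\ge3$. We use the test function
$$F=\im\big(w_2\overline w_1^{\,2}\big).$$
It is $4/\sqrt k$-Lipschitz on $\TT_k$, invariant under rotations, and odd under the reflection $x\mapsto-x$. The law $\D_{0,t}$ is invariant under this reflection. Hence
\begin{equation}\label{eq:zero}
\int F\dd\D_{y,t}=0\qquad\text{for all }y\text{ and }t.
\end{equation}
Let $\chi=h_2\overline e_2-|\Tr|^2+1$, as in \eqref{eq:mixed}. It is the irreducible character with highest weight $(2,0,\ldots,0,-1,-1)$. Since $kw_2=h_2-e_2$ and $k^2w_1^2=h_2+e_2$, we have $F=2k^{-3}\im\chi$. Write $[j]=\sin(j\pi/n)/\sin(\pi/n)$. At $g_{I_0}$ we have $\Tr=[k]$, $h_2=[k][k+1]/[2]$ and $e_2=[k][k-1]/[2]$. Therefore
$$\chi(g_{I_0})=\frac{[k-2][k-1][k+1][k+2]}{[2]^2}.$$
If all steps are equal to $J$ and $k+2<n$, then \eqref{eq:char} gives
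\begin{equation}\label{eq:EF}
\E F(\Xi)=\frac{2\chi(g_{I_0})}{k^3}\im(z^m),\qquad z=\frac{\chi(g_J)}{\chi(g_{I_0})}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The upper bound is Example \ref{ex:bounded}. For the lower bound, note that $K_2(J)=\frac{k-1}{k}a(k+a)$, so that $\tau=m\eps^2a(k+a)/(k+1)$.

Rotate $g_J$ so that its $k-1$ packed eigenvalues are symmetric about the real axis. Their first two power sums $p_1,p_2$ are then real, and $p_1^2-p_2=2[k-1][k-2]/[2]$. The remaining eigenvalue is $e^{i\phi}$, with $\phi=\eps(k/2+a)$. Thus
$$2\im\chi(g_J)=\im\big((p_2+e^{2i\phi})(p_1+e^{-i\phi})^2\big)=2\sin\phi\,\big((p_1^2-p_2)\cos\phi-p_1(p_2-1)\big).$$
This expression vanishes for $a=0$, which determines its last term. We get
$$\im\chi(g_J)=\frac{2[k-1][k-2]}{[2]}\,\sin\phi\,\big(\cos\phi-\cos(\eps k/2)\big).$$
Since $k+a\le n/4$, it follows that $|\im\chi(g_J)|\asymp k^2\eps^3a(k+a)^2$. We also have $\chi(g_{I_0})\asymp k^4$.

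The function $k^{-4}\chi$ is rotation invariant, and it is a polynomial in $w_1,w_2,\overline w_1,\overline w_2$ with bounded coefficients. So \eqref{eq:wj} gives $|z-1|\le C\tau/m$. For $\tau\le c$, each term of the sum in
$$\im(z^m)=\im(z)\sum_{j=0}^{m-1}z^j\,\overline z^{\,m-1-j}$$
is within $1/2$ of $1$. By \eqref{eq:EF},
$$|\E F(\Xi)|\ge\frac{m}{k^3}\,|\im\chi(g_J)|\ge c\,\tau\,\eps(k+a).$$
We conclude by \eqref{eq:zero} and the Lipschitz bound on $F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:free}]
(1) By \eqref{eq:intermediate},
$$W_2(\Xi,\D_{0,T})\le C\eps\sqrt k\,L_4+\sqrt V=o(\sqrt k).$$
The Brownian motion on $U(k)$ at time $\tau/k$ is $e^{iG'/\sqrt k}\mathbf B_{\tau/k}$, where $G'$ is an independent centred Gaussian variable of variance $\tau/k$. By \eqref{eq:speed}, the $W_2$ distance between its spectrum and $\D_{0,T}$ is at most
$$\|x_0\|_2+k\big|\sqrt T-\sqrt{\tau/k}\big|+\sqrt{\tau/k}.$$
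This is $o(\sqrt k)$, because $k\le CL_4=o(n)$ by Lemma \ref{lem:moments}. The distance between two points of $\TT_k$, divided by $\sqrt k$, bounds the Wasserstein distance between their empirical measures. The claim now follows from Biane's theorem.

(2) For the simple walk, $L_4\asymp k$ and $V=0$. Part (1) therefore applies when $k=o(n)$. Suppose next that $k/n\to\delta\in(0,1)$. We apply \eqref{eq:symmetry} with $M=I_0+(2,0,\ldots,0,-1,-1)$ and get
$$z=\frac{\Tr g_M}{\Tr g_{I_0}}=1-4\sin(\eps)\sin(\eps/2)\,e^{i\eps/2}=1-2\eps^2-i\eps^3+O(\eps^4).$$
As $m\eps^2\to\tau$, we have $\im(z^m)\sim-\tau e^{-2\tau}\eps$. Moreover $\chi(g_{I_0})\sim\frac{k^4}{4}\big(\frac{\sin\pi\delta}{\pi\delta}\big)^4$ and $k\eps\to2\pi\delta$. Now \eqref{eq:EF} gives \eqref{eq:skew}. The moments of $\mathfrak f_\tau$ are real, so convergence of $\widehat\Xi$ to $\mathfrak f_\tau$ would force $\E F(\Xi)\to0$. This contradicts \eqref{eq:skew}.

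If $k/n\to1$, then $\widehat\Xi$ tends to the uniform measure, whereas $\mathfrak f_\tau$ has first moment $e^{-\tau/2}\neq0$. By passing to subsequences, we conclude that the condition $k=o(n)$ is necessary.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e. Gradient flows in metric spaces and in the space of probability measures. Second edition, Birkh\"auser, 2008.

\bibitem{vBE} B. von Bahr and C.-G. Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. Ann. Math. Statist., 36, 299--303, 1965.

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux. Analysis and geometry of Markov diffusion operators. Springer, 2014.

\bibitem{BT} A. Ben-Hamou and P. Tarrago. Universality of cutoff for independent random walks on the circle conditioned not to intersect. arXiv:2512.24307.

\bibitem{Be} A. Bertram. Quantum Schubert calculus. Adv. Math., 128, 289--305, 1997.

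\bibitem{Bi} P. Biane. Free Brownian motion, free stochastic calculus and random matrices. Fields Inst. Commun., 12, 1--19, 1997.

\bibitem{Bob} S. G. Bobkov. Berry--Esseen bounds and Edgeworth expansions in the central limit theorem for transport distances. Probab. Theory Related Fields, 170, 229--262, 2018.

\bibitem{Bol} E. Bolthausen. An estimate of the remainder in a combinatorial central limit theorem. Z. Wahrsch. Verw. Gebiete, 66, 379--386, 1984.

\bibitem{Bon} T. Bonis. Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem. Probab. Theory Related Fields, 178, 827--860, 2020.

\bibitem{CM} S. Chatterjee and E. Meckes. Multivariate normal approximation using exchangeable pairs. ALEA, 4, 257--283, 2008.

\bibitem{CMZ} R. Coquereaux, C. McSwiggen and J.-B. Zuber. On Horn's problem and its volume function. Comm. Math. Phys., 376, 2409--2439, 2020.

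\bibitem{CFP} T. Courtade, M. Fathi and A. Pananjady. Existence of Stein kernels under a spectral gap, and discrepancy bounds. Ann. Inst. Henri Poincar\'e Probab. Stat., 55, 777--790, 2019.

\bibitem{DS} S. Daneri and G. Savar\'e. Eulerian calculus for the displacement convexity in the Wasserstein distance. SIAM J. Math. Anal., 40, 1104--1122, 2008.

\bibitem{De} M. Defosseux. Fusion coefficients and random walks in alcoves. Ann. Inst. Henri Poincar\'e Probab. Stat., 52, 1515--1534, 2016.

\bibitem{GLT} J. Guilhot, C. Lecouvey and P. Tarrago. Quantum cohomology of the Grassmannian and unitary Dyson Brownian motion. arXiv:2211.12836.

\bibitem{LNP} M. Ledoux, I. Nourdin and G. Peccati. Stein's method, logarithmic Sobolev and transport inequalities. Geom. Funct. Anal., 25, 256--306, 2015.

\bibitem{LY} P. Li and S.-T. Yau. On the parabolic kernel of the Schr\"odinger operator. Acta Math., 156, 153--201, 1986.

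\bibitem{Of} Y. Offret. From maximal entropy exclusion process to unitary Dyson Brownian motion and free unitary hydrodynamics. arXiv:2603.03910.

\bibitem{Ri} K. Rietsch. Quantum cohomology rings of Grassmannians and total positivity. Duke Math. J., 110, 523--553, 2001.

\bibitem{Rio} E. Rio. Upper bounds for minimal distances in the central limit theorem. Ann. Inst. Henri Poincar\'e Probab. Stat., 45, 802--817, 2009.

\bibitem{Vi} C. Villani. Optimal transport, old and new. Springer, 2009.

\end{thebibliography}
\end{document}
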